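\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{When equivariant cohomology distinguishes toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuda stated that toric manifolds with weakly isomorphic equivariant
cohomology algebras are isomorphic as varieties. This is known to be false,
and to become true if the isomorphism is required to preserve the
equivariant first Chern class. We give a short proof of the corrected
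theorem, based on the minimal prime ideals of a face ring. We also find all
toric manifolds that share the equivariant cohomology algebra of a given one.
In particular, the original statement holds for surfaces, and whenever the
simplicial complex of the fan is not a join.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \emph{toric manifold}, that is, a smooth complete toric variety
over $\C$, with acting torus $T=(\C^*)^n$. Its integral equivariant cohomology
$H^*_T(X)=H^*(ET\times_TX)$ is an algebra over $H^*(BT)$ by means of the
projection $\pi\colon ET\times_TX\to BT$. Let $X'$ be a second toric manifold
with torus $T$; objects attached to $X'$ will carry a prime. A \emph{weak
isomorphism} is a graded ring isomorphism $f\colon H^*_T(X)\to H^*_T(X')$ such
that $f\circ\pi^*={\pi'}^*\circ\gamma^*$ for some automorphism $\gamma$ of $T$.
(The word ``graded'' can be omitted; see the end of Section~\ref{sec:main}.)

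The main theorem of Masuda's paper \cite[Theorem 1.1]{masu08} says that $X$
and $X'$ are isomorphic as varieties if and only if a weak isomorphism exists.
\emph{That statement is false, so it cannot be proved as it stands.}
Example~\ref{counter} below contradicts it in every dimension $n\ge3$.
The error was noticed by H.~Abe and is recorded by Higashitani, Kurimoto and
Masuda \cite[Section 2.2]{hi-ku-ma22}, who give Fano counterexamples and
credit one to H.~Sato. It occurs in the last step of
\cite[Section 3]{masu08}, where $\mathcal V\circ\rho=\mathcal V'$ gives only
$\rho(\ker\mathcal V')=\ker\mathcal V$, not the equality of the two kernels.

The following theorem consists of what the argument of \cite{masu08} does
establish, and of the correction stated in \cite{hi-ku-ma22}. We write the fan
of $X$ as $(\Sigma,\{v_i\})$, where the $v_i$ are the primitive generators of
the rays and $\Sigma$ is the simplicial complex of index sets of the cones.

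\begin{theo}\label{main}
Let $X$ and $X'$ be toric manifolds with torus $T$.
\begin{enumerate}
\item A weak isomorphism $H^*_T(X)\to H^*_T(X')$ exists if and only if, after
renumbering the rays and applying an automorphism of the lattice, we have
$\Sigma'=\Sigma$ and $v_i'=\pm v_i$ for each $i$.
\item $X$ and $X'$ are (weakly equivariantly) isomorphic as varieties if and
only if some weak isomorphism sends the equivariant first Chern class
$c_1^T(X)$ to $c_1^T(X')$.
\end{enumerate}
\end{theo}

Our first aim is a simpler proof of this theorem. The whole difficulty is to
show that an isomorphism permutes the classes of the invariant divisors up to
sign. In \cite{masu08}, on which \cite{hi-ku-ma22} relies, one counts the fixed
points at which a class vanishes, proves by the localization theorem that this
number is an algebraic invariant, and argues by induction over its values.
Franz and Yamanaka \cite{fr-ya19} treat all GKM graphs by a different method:
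they characterize the classes of the fixed points, and recover the weights up
to sign by a divisibility argument.

The proof given here (Lemma~\ref{Thom}) needs no localization, counting,
induction or divisibility. It rests on the fact that a ring isomorphism
preserves minimal prime ideals. This idea is borrowed: it is the one behind
the theorem of Bruns and Gubeladze that a face ring over a field determines
its simplicial complex (\cite{br-gu96}, \cite[Section 3.1]{bu-pa15}). We do not
use their theorem, but observe that for a complete fan the idea locates each
divisor class at once.

Our second aim is to determine how much of the original statement is true.
Call a set $A$ of vertices of $\Sigma$ a \emph{factor} if $\Sigma$ is the join
of its full subcomplexes on $A$ and on the complement of $A$. The empty set and
the whole vertex set are the \emph{trivial} factors.

\begin{theo}\label{signs}
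Let $X$ be a toric manifold with fan $(\Sigma,\{v_i\})$. For each factor $A$
of $\Sigma$, replacing $v_i$ by $-v_i$ for all $i\in A$ gives the fan of a
toric manifold $X^A$. A weak isomorphism $H^*_T(X)\to H^*_T(X')$ exists if and
only if $X'$ is isomorphic as a variety to some $X^A$.

If $n\le2$, or if $\Sigma$ has only trivial factors, then a weak isomorphism
exists if and only if $X'$ is isomorphic to $X$.
\end{theo}

The relation in Theorem~\ref{main}(1) is called signed fan equivalence by
Higashitani and Tu \cite{hi-tu26}, who study it for generalized Bott manifolds.
Theorem~\ref{signs} describes its equivalence classes; we have not found this
description in the literature.

Section~\ref{sec:fan} contains the standard facts we need and the
counterexample. Theorem~\ref{main} is proved in Section~\ref{sec:main}, which
is independent of everything after it. Theorem~\ref{signs} is proved in
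Section~\ref{sec:signs}, and Section~\ref{sec:quasi} treats quasitoric
manifolds.

\section{Equivariant cohomology and fan}\label{sec:fan}

We identify the lattice $\Hom(\C^*,T)\cong\Z^n$ with $H_2(BT)$. The vertex set
of $\Sigma$ is $[m]=\{1,\dots,m\}$, and the empty set counts as a simplex.
Since the fan is complete and nonsingular, $\Sigma$ triangulates the sphere
$S^{n-1}$ and has the following properties (see \cite{fult93}).
\begin{enumerate}
\item[(F1)] For each maximal simplex $I$, the vectors $v_i$ $(i\in I)$ form a
basis of the lattice.
\item[(F2)] For each maximal simplex $I$ and $i\in I$, exactly one other
maximal simplex $(I\setminus\{i\})\cup\{l\}$ contains $I\setminus\{i\}$. The
hyperplane spanned by the vectors indexed by $I\setminus\{i\}$ separates $v_i$
from $v_l$.
\end{enumerate}
Consequently,
\begin{equation}\label{separate}
\text{if $i\ne j$, some maximal simplex contains $j$ but not $i$.}
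\end{equation}
Indeed, take any maximal simplex containing $j$, and apply (F2) if it contains
$i$.

Let $\tau_i\in H^2_T(X)$ be the class of the invariant divisor belonging to
$v_i$, called its \emph{Thom class}. We quote two classical results, which are
also the starting point of \cite{masu08}. The first computes the algebra from
the fan.

\begin{prop}[\cite{bi-de-pr90}, {\cite[Chapter 8]{an-fu23}}]\label{Tring}
As a graded ring, $H^*_T(X)$ is the face ring
\[
\Z[\tau_1,\dots,\tau_m]\Big/\Big(\prod_{j\in J}\tau_j\ \Big|\ J\notin\Sigma\Big),
\]
and its algebra structure is given by
\begin{equation}\label{keyeq}
\pi^*(u)=\sum_{i=1}^m\langle u,v_i\rangle\tau_i\qquad(u\in H^2(BT)).
\end{equation}
\end{prop}

Thus the Thom classes form a basis of $H^2_T(X)$, and
$\prod_{j\in J}\tau_j\neq0$ exactly when $J\in\Sigma$. We also have
\begin{equation}\label{chern}
c_1^T(X)=\tau_1+\dots+\tau_m,
\end{equation}
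because the invariant section
$t_1\partial_{t_1}\wedge\dots\wedge t_n\partial_{t_n}$ of the anticanonical
bundle has a simple zero along each invariant divisor and no other zeros.

\begin{prop}[{\cite[Sections 1.5 and 3.4]{oda88}}]\label{classify}
The following are equivalent.
\begin{enumerate}
\item $X$ and $X'$ are isomorphic as varieties.
\item They are weakly equivariantly isomorphic, that is, some isomorphism of
varieties is equivariant up to an automorphism of $T$.
\item An automorphism of the lattice carries one fan onto the other.
\end{enumerate}
\end{prop}

These facts already refute the uncorrected statement.

\begin{exam}\label{counter}
Let $n\ge3$ and let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. In the
hyperplane $\R^{n-1}\times\{0\}$ take the fan of $\C P^{n-1}$, with generators
\[
v_1=e_1,\quad\dots,\quad v_{n-1}=e_{n-1},\quad v_n=-(e_1+\dots+e_{n-1}).
\]
Join each of its cones to $v_{n+1}=e_n$ above the hyperplane and to
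$v_{n+2}=e_1-e_n$ below it. This gives a complete nonsingular fan, and so does
the same construction starting from $-v_1,\dots,-v_n$. Let $X$ and $X'$ be the
resulting toric manifolds; both are $\C P^{n-1}$-bundles over $\C P^1$.

By Proposition~\ref{Tring}, sending $\tau_i$ to $-\tau_i'$ for $i\le n$ and to
$\tau_i'$ for $i>n$ is an isomorphism of $H^*(BT)$-algebras. However, in both
fans $v_{n+1},v_{n+2}$ is the only pair of generators not spanning a cone of
the fan. Their sum $e_1$ generates a ray of the first fan, but not of the
second. Hence $X$ and $X'$ are not isomorphic, by Proposition~\ref{classify}.
\end{exam}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\begin{lemm}\label{Thom}
Let $f\colon H^*_T(X)\to H^*_T(X')$ be an isomorphism of graded rings. Then,
after renumbering, $f(\tau_i)=\epsilon_i\tau_i'$ with $\epsilon_i=\pm1$ for all
$i$, and $m=m'$.
\end{lemm}

\begin{proof}
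The minimal primes of $H^*_T(X)$ are the ideals
\[
\p_I=(\tau_j\mid j\notin I),\qquad\text{$I$ a maximal simplex of $\Sigma$.}
\]
Indeed, the quotient by $\p_I$ is the polynomial ring $\Z[\tau_i\mid i\in I]$,
so these ideals are prime and none contains another. Any prime contains one of
them, since the Thom classes outside it have nonzero product and so are
indexed by a simplex.

The degree two part of $\p_I$ is spanned by a subset of the basis
$\{\tau_j\}$. Hence so is the degree two part of any intersection of minimal
primes, and the same holds for $X'$. By \eqref{separate},
\[
\Z\tau_i=H^2_T(X)\cap\bigcap_{I\not\ni i}\p_I .
\]
Since $f$ preserves degrees and minimal primes, $\Z f(\tau_i)$ is spanned by a
subset of $\{\tau_j'\}$. So $f(\tau_i)=\pm\tau_j'$ for some $j$. The map
$i\mapsto j$ is bijective because $f$ takes a basis to a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
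Let $f$ be a weak isomorphism, and number the rays as in Lemma~\ref{Thom}.
Then $\prod_{j\in J}\tau_j$ and $\prod_{j\in J}\tau_j'$ vanish for the same
sets $J$, so $\Sigma=\Sigma'$. By \eqref{keyeq}, the coefficients of $\tau_i'$
in $f(\pi^*u)={\pi'}^*(\gamma^*u)$ give
$\epsilon_i\langle u,v_i\rangle=\langle u,\gamma_*v_i'\rangle$ for all $u$.
Thus
\begin{equation}\label{fv}
\Sigma'=\Sigma\quad\text{and}\quad\gamma_*v_i'=\epsilon_iv_i\quad(i\in[m]).
\end{equation}
Conversely, if \eqref{fv} holds for some $\gamma$ and some signs, then
$\tau_i\mapsto\epsilon_i\tau_i'$ is a weak isomorphism by
Proposition~\ref{Tring}. Every lattice automorphism has the form $\gamma_*$,
so (1) follows.

By \eqref{chern}, the map $\tau_i\mapsto\epsilon_i\tau_i'$ preserves $c_1^T$
exactly when all $\epsilon_i$ equal $1$. With these signs, \eqref{fv} says
that $\gamma_*$ carries one fan onto the other. So (2) follows from
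Proposition~\ref{classify}.
\end{proof}

\begin{rema}
A ring isomorphism $f$ with $f\circ\pi^*={\pi'}^*\circ\gamma^*$ is
automatically graded. By (F1) and \eqref{keyeq}, $\pi^*$ identifies $H^*(BT)$
with each $H^*_T(X)/\p_I$ as a graded ring, and likewise for $X'$. The map
$H^*_T(X)/\p_I\to H^*_T(X')/f(\p_I)$ induced by $f$ then becomes $\gamma^*$,
which is graded. So if $\xi$ has degree $d$, the components of $f(\xi)$ in
other degrees lie in every minimal prime. They vanish because a face ring is
reduced.
\end{rema}

\section{Proof of Theorem~\ref{signs}}\label{sec:signs}

By Theorem~\ref{main}(1), we have to decide which changes of sign turn the fan
of $X$ into another fan. Fix $A\subset[m]$, put $B=[m]\setminus A$, and let
$\Sigma_A$ and $\Sigma_B$ be the full subcomplexes on these sets. Put
$v_i^A=-v_i$ for $i\in A$ and $v_i^A=v_i$ for $i\in B$. For $J\in\Sigma$, let
$C_J$ and $C_J^A$ be the cones spanned by the $v_j$ and by the $v_j^A$
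$(j\in J)$ respectively. A vector is \emph{generic} if it lies on no hyperplane
spanned by some of the $v_i$.

We count cones with a generic vector, as is customary for $h$-vectors and for
degrees of multi-fans (compare \cite{ha-ma03}).

\begin{lemm}\label{count}
Suppose that $|I\cap A|=k$ for all maximal simplices $I$, where $0<k<n$. Then
each generic vector $w$ lies in $C_I^A$ for exactly
$\dim\widetilde H_{k-1}(\Sigma_A;\Z/2)$ maximal simplices $I$.
\end{lemm}

\begin{proof}
For a maximal simplex $I$, expand $w$ in the basis $v_i$ $(i\in I)$ and let
$R(I)\subset I$ index the negative coefficients. Then $w\in C_I^A$ if and only
if $R(I)=I\cap A$. Let $d$ be the number of such $I$.

Let $J\in\Sigma$. For small $\delta>0$ the vector $\sum_{j\in J}v_j+\delta w$
is generic, so it lies in exactly one maximal cone $C_I$. It lies in $C_I$ if
and only if $R(I)\subset J\subset I$. Therefore the intervals
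$\{J\mid R(I)\subset J\subset I\}$ partition $\Sigma$, and
\begin{equation}\label{euler}
\sum_{J\in\Sigma_A}(-1)^{|J|}
=\sum_I\ \sum_{R(I)\subset J\subset I\cap A}(-1)^{|J|}=(-1)^kd,
\end{equation}
since the inner sum is zero unless $R(I)=I\cap A$.

The complexes $\Sigma_A$ and $\Sigma_B$ have dimensions $k-1$ and $n-k-1$, and
the complement of $\Sigma_B$ in the sphere $\Sigma$ deformation retracts onto
$\Sigma_A$. Alexander duality gives
\[
\widetilde H_q(\Sigma_A;\Z/2)\cong\widetilde H^{n-2-q}(\Sigma_B;\Z/2)=0
\qquad(q<k-1).
\]
So the left side of \eqref{euler} equals
$(-1)^k\dim\widetilde H_{k-1}(\Sigma_A;\Z/2)$.
\end{proof}

\begin{prop}\label{join}
The pair $(\Sigma,\{v_i^A\})$ is a complete nonsingular fan if and only if $A$
is a factor of $\Sigma$.
\end{prop}

\begin{proof}
Both conditions hold if $A$ or $B$ is empty, so assume that neither is.

Suppose that $(\Sigma,\{v_i^A\})$ is such a fan. Since (F2) holds for both
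fans, the two vertices $i,l$ exchanged in (F2) are both in $A$ or both in $B$.
Any two maximal simplices are connected by a chain of these exchanges. So
$|I\cap A|$ is a constant $k$, and $0<k<n$. By Lemma~\ref{count}, the
$(k-1)$-dimensional complex $\Sigma_A$ has exactly one nonzero reduced
$(k-1)$-cycle mod $2$.

For a maximal simplex $I$, consider the sets $G\subset A$ for which
$(I\cap B)\cup G$ is a maximal simplex. By (F2) their formal sum is a nonzero
reduced $(k-1)$-cycle mod $2$. Hence this family of sets does not depend on
$I$. So $(I_1\cap B)\cup(I_2\cap A)\in\Sigma$ for all maximal simplices
$I_1,I_2$, which means that $A$ is a factor.

Conversely, let $A$ be a factor. Recall that the link of a simplex $J$ is the
complex of a complete nonsingular fan in the quotient of $\R^n$ by the span of
$C_J$, with the images of the $v_i$ as generators
(\cite[Section 3.1]{fult93}). For every maximal simplex $I$, the link of
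$I\cap B$ is $\Sigma_A$. So $|I\cap A|$ is a constant $k$ with $0<k<n$, and
$\Sigma_A$ is a $(k-1)$-sphere. By Lemma~\ref{count}, each generic vector lies
in exactly one maximal cone $C_I^A$. Being closed, these cones cover $\R^n$.
This covering statement, which is obvious for trivial factors, applies also to
each quotient fan, because the vertices of a link that lie in $A$ form a factor
of that link.

It remains to show that the relative interiors of the cones $C_J^A$ are
pairwise disjoint; this gives $C_J^A\cap C_K^A=C_{J\cap K}^A$, and
nonsingularity is clear from (F1). Let $x$ lie in the relative interiors of
$C_J^A$ and $C_K^A$, and let $w$ be generic. By the covering statement for the
link of $J$, there is a maximal simplex $I\supset J$ such that $w$ lies in
$C_I^A$ modulo the span of $C_J$. Then $x+\delta w\in C_I^A$ for all small
$\delta>0$. Likewise there is such a maximal simplex containing $K$. The two
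coincide, since $x+\delta w$ is generic for small $\delta>0$. Now $J$ and $K$
both index the nonzero coordinates of $x$ in the basis $v_i^A$ $(i\in I)$, so
$J=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{signs}]
The first paragraph of the theorem follows from Theorem~\ref{main}(1) and
Propositions~\ref{classify} and~\ref{join}. The fans of $X^A$ and $X^B$ are
negatives of each other, so $X^A\cong X^B$. In particular both trivial factors
give $X$.

If $n\le2$ and $\Sigma$ has a nontrivial factor, then $n=2$ and $\Sigma$ is a
quadrilateral. So $X$ is a Hirzebruch surface (\cite[Section 2.5]{fult93}),
and we may take $v_1,\dots,v_4$ to be $(1,0)$, $(0,1)$, $(-1,a)$, $(0,-1)$.
The nontrivial factors are $\{2,4\}$ and its complement. Changing the signs of
$v_2$ and $v_4$ only interchanges them and leaves the set of cones unchanged.
So again every $X^A$ is isomorphic to $X$.
\end{proof}

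\section{Quasitoric manifolds}\label{sec:quasi}

In this section $T=(S^1)^n$. A \emph{quasitoric manifold} is a closed
$2n$-manifold $X$ with a locally standard $T$-action whose orbit space is a
simple polytope $P$ (\cite{da-ja91}). Each facet $P_i$ of $P$ determines an
isotropy circle in $T$, and hence a primitive vector $v_i$ up to sign. Signs
are harmless here, and the second theorem of \cite{masu08} is correct as
stated. The argument of Section~\ref{sec:main} proves it too.

\begin{theo}[{\cite[Theorem 4.1]{masu08}}]
If $X$ and $X'$ are quasitoric manifolds and $H^*_T(X)\cong H^*_T(X')$ as
algebras over $H^*(BT)$, then there is an equivariant homeomorphism $X\to X'$.
\end{theo}

\begin{proof}
Let $\Sigma$ consist of the sets $J$ with $\bigcap_{j\in J}P_j\ne\emptyset$.
Property (F1) and Proposition~\ref{Tring} hold for $X$, with suitably oriented
Thom classes (\cite{da-ja91}, \cite[Chapter 7]{bu-pa15}). So does
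\eqref{separate}, since for $i\ne j$ some vertex of $P_j$ lies outside $P_i$.
Nothing else was used to derive \eqref{fv}, which therefore holds with
$\gamma$ the identity. Thus $P$ and $P'$ are combinatorially equivalent, and
corresponding facets have the same isotropy circle. These data determine a
quasitoric manifold up to equivariant homeomorphism
(\cite[Proposition 1.8]{da-ja91}).
\end{proof}

\end{document}
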